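\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{ques}[defi]{Question}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\dvd}{\mathrel{|_D}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tr}{Tr}

\title[Polynomial equations over Artin--Schreier closures]{Undecidability of polynomial equations over Artin--Schreier closures of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert's 10th Problem, infinite algebraic extension, Artin--Schreier cover, diophantine set}
\subjclass{Primary: 12L05. Secondary: 03B25, 11R58, 11U05, 14H30.}

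\begin{document}
\begin{abstract}
Let $K$ be any field of characteristic $p>0$, and let $L$ be the maximal pro-$p$ extension of $K(t)$ unramified outside infinity.
We prove that $\ff_p[t]$ is diophantine in $L$.
Hilbert's Tenth Problem over $L$ with coefficients in $\zz[t]$ therefore has a negative answer.
The same holds for every field between an explicit elementary abelian extension of $K(t)$ and the compositum of the Katz--Gabber covers.
The proof uses no genus estimate.
It rests on a formula with one existential quantifier which defines the $S$-integers in the maximal extension of a function field unramified outside $S$.
\end{abstract}
\maketitle

\section{Introduction}
No algorithm can tell whether a polynomial with coefficients in $\ff_p[t]$ has a zero over $\ff_p(t)$, by theorems of Pheidas and Videla \cite{Phe91,Vid94}.
If zeros are allowed to lie in the separable closure of $\ff_p(t)$, then Ershov's work provides such an algorithm \cite{Ers67}.
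This paper concerns the fields between these two extremes.

As in \cite{Daa25}, for a field $L$ containing $\ff_p(t)$ we call $\Th_\exists(L,\zz[t])$ \emph{decidable} if some algorithm determines which polynomials in $\zz[t][X_1,\ldots,X_n]$, with $n$ arbitrary, have a zero in $L^n$.
For function fields, a long line of work led to the following result.

\begin{thm}[Eisentr\"ager--Shlapentokh \cite{ES17}, Daans \cite{Daa25}]\label{TI:Daans}
Suppose that $K$ has characteristic $p>0$ and does not contain $\overline{\ff_p}$.
Then $\Th_\exists(F,\zz[t])$ is undecidable for every function field $F/K$ and every $t\in F$ transcendental over $K$.
\end{thm}

Very recently, Pasten and Vidaux showed that $\ff_q[t]$ is diophantine in $\ff_q(t)$ when $q\equiv 3 \bmod 4$ \cite{PV26}.
Fehm, relying on a companion paper, obtained this for all $q$ and also for $\overline{\ff_p}[t]$ in $\overline{\ff_p}(t)$, and thereby answered both questions raised in \cite{Daa25}; see \cite{Feh26}.

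All these proofs define the orbits of the Frobenius endomorphism by means of the Riemann--Hurwitz formula, and so need a bound on the genus.
For infinite extensions of $\ff_p(t)$ the available results are of a different kind.
Shlapentokh proved existential undecidability for certain \emph{rings} of integral functions in infinite extensions \cite{Shl92}.
Eisentr\"ager defined integrality at one prime existentially in the perfect closure \cite{Eis05}.
Mart\'inez-Ranero, Salcedo and Utreras \cite{MSU24}, and Shlapentokh and Springer \cite{SS24}, gave \emph{first-order} definitions of rings of integral functions in the so-called $q$-bounded extensions of $\ff_p(t)$, and deduced that many of these fields have undecidable first-order theory.

We prove existential results for some of the most natural separable extensions of unbounded genus.
Let $K$ be any field of characteristic $p>0$, and consider the following extensions $A\subseteq U\subseteq\Omega$ of $K(t)$.
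\begin{itemize}
\item $A$ is generated by the roots of all polynomials $X^p-X-f$ with $f\in\ff_p[t]$.
\item $U$ is the maximal pro-$p$ extension unramified outside $\infty$, that is, the function field of the universal pro-$p$ cover of the affine line.
\item $\Omega$ is the union, over all $n$ prime to $p$, of the maximal pro-$p$ extensions of $K(t^{1/n})$ unramified outside $\infty$, the roots $t^{1/n}$ being chosen compatibly.
\end{itemize}
Already $A$ contains extensions of $K(t)$ of degree $p$ and arbitrarily large genus.
The Galois group of $U$ is free pro-$p$ of infinite rank.
For algebraically closed $K$, the field $\Omega$ is the compositum of the Katz--Gabber covers, and its Galois group is the whole absolute Galois group of $K(\!(t^{-1})\!)$ \cite{Kat86}.

\begin{thm}[see Theorem \ref{T:main} and Corollary \ref{C:interval}]\label{TI:main}
Let $L$ be any field with $A\subseteq L\subseteq\Omega$.
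Then $\ff_p[t]$, and every computably enumerable subset of $\ff_p(t)^n$, is diophantine in $L$ with $t$ as the only parameter.
In particular, $\Th_\exists(L,\zz[t])$ is undecidable.
\end{thm}

There is no hypothesis on $K$, which may be finite, algebraically closed or imperfect, and $L/K(t)$ need not be Galois.
For $K=\overline{\ff_p}$ we also show that the base field $\overline{\ff_p}(t)$ is diophantine in $U$ (Corollary \ref{C:base}).

The main new ingredient turns the size of these fields into an advantage.
Their many Artin--Schreier extensions rule out genus estimates, but they supply witnesses for integrality at all finite places at once.

\begin{thm}[see Corollary \ref{C:S-integers}]\label{TI:integers}
Let $F/K$ be a separable function field in one variable of characteristic $p>0$, and let $S$ be a finite non-empty set of its places.
Let $L$ be the maximal extension, or the maximal pro-$p$ extension, of $F$ unramified outside $S$.
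There are $t\in F$ and a power $N$ of $p$ such that the ring of $S$-integers of $L$ equals
$$\{x\in L\mid \exists w\in L : w^p-w=tx^N\}.$$
For $F=K(t)$ and $S=\{\infty\}$ one can take $N=p^2$.
\end{thm}

For pro-$p$ extensions of global function fields, a first-order definition of this ring is provided by \cite{SS24}.
It involves universal quantifiers and norm equations.
The formula above is existential, and it applies also to fields which are not $q$-bounded for any $q$.

We should be clear about what is not proved here.
Our methods say nothing about Hilbert's Tenth Problem over $\mathbb C(t)$, or over $\ff_p(\!(t)\!)$ with coefficients in $\zz[t]$.
Moreover, to pass from integrality to undecidability we need a single place above $\infty$, which leaves the following open.

\begin{ques}
Is $\Th_\exists(L,\zz[t])$ undecidable when $L$ is the maximal pro-$p$ extension of $K(t)$ unramified outside $\{0,\infty\}$?
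\end{ques}

The paper is organised as follows.
Section \ref{S:def} collects the facts on definability that we use, and Section \ref{S:ram} those on ramification.

In Section \ref{S:int} we prove Theorem \ref{TI:integers}.
Artin--Schreier equations are a standard way to define valuation rings of local fields; see for instance \cite{AK14}.
The curve $w^p-w=tx^N$ is one of Russell's forms of the additive group \cite{Rus70}, and the boundedness of such groups over local fields is classical \cite{Oes84}.
What we exploit is that the bound is uniform over all finite places of $L$, while no global obstruction survives in $L$.

Section \ref{S:red} deduces a definition of $\ff_p[t]$ from an approximate definition of integrality.
Here we use Pell equations as in \cite{Den79} and \cite{Shl92}, Julia Robinson's congruence for powers \cite{Rob52}, and the device of Denef and Demeyer of recognising a polynomial as a remainder \cite{Den78,Dem07}.
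The argument is given in full, because it has to tolerate small poles at finitely many places.
Section \ref{S:final} assembles the proof of Theorem \ref{TI:main}.

\section{Preliminaries on definability}\label{S:def}
Throughout, $K$ is a field of characteristic $p>0$, $t$ is transcendental over $K$, and $L$ is a separable algebraic extension of $K(t)$.
We write $\wp(w)=w^p-w$.

A subset of $L^n$ is \emph{diophantine} if it is defined by a positive-existential formula in the language of rings with a constant symbol for $t$.
No other parameters are allowed.
Finite unions, finite intersections and projections of diophantine sets are diophantine.
So is the condition $x\neq0$, which is equivalent to $\exists y\,(xy=1)$.

Since $L/K(t)$ is separable, $t$ is not a $p$-th power in $L$.
Hence $f=0\wedge g=0$ is equivalent over $L$ to $f^p-tg^p=0$, while $f=0\vee g=0$ is equivalent to $fg=0$.
Every positive-existential sentence can thus be converted effectively into the solvability of one polynomial equation with coefficients in $\zz[t]$.

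\begin{lem}\label{L:transfer}
Suppose that $\ff_p[t]$ is diophantine in $L$.
Then $\Th_\exists(L,\zz[t])$ is undecidable, and every computably enumerable subset of $\ff_p(t)^n$ is diophantine in $L$.
\end{lem}
\begin{proof}
We use two theorems on the ring $\ff_p[t]$, in the language of rings with a constant for $t$.
Its positive-existential theory is undecidable \cite{Den79}, and every computably enumerable subset of $\ff_p[t]^m$ is positive-existentially definable in it \cite{Dem07}.
Both statements pass to $L$ on restricting all variables to $\ff_p[t]$.
Finally, if $Y\subseteq\ff_p(t)^n$ is computably enumerable, then so is the set of $(f_1,\ldots,f_n,g)\in\ff_p[t]^{n+1}$ with $g\neq 0$ and $(f_1/g,\ldots,f_n/g)\in Y$.
\end{proof}

\section{Extensions with restricted ramification}\label{S:ram}
Let $\pi\in K[t]$ be monic and irreducible.
A valuation $v$ on $L$ \emph{lies over $\pi$} if it extends the $\pi$-adic valuation $v_\pi$ of $K(t)$, normalised so that $v(\pi)=1$.
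We call these valuations \emph{finite}.
A valuation \emph{lies over $\infty$} if it extends $-\deg$.
We denote by $\mc O$ the integral closure of $K[t]$ in $L$.
It consists of the $x$ with $v(x)\geq0$ for all finite $v$.

The terms \emph{unramified} and \emph{tamely ramified} include separability of the residue field extension.
For an infinite extension they refer to all its finite subextensions.

\begin{defi}
The extension $L/K(t)$ is \emph{moderate} if there are a finite subextension $F/K(t)$ and a finite set $\Sigma$ of monic irreducible polynomials such that
\begin{itemize}
\item the valuations over any $\pi\notin\Sigma$ are unramified in $L/K(t)$,
\item the valuations over any $\pi\in\Sigma$ are tamely ramified in $L/F$.
\end{itemize}
\end{defi}

Nothing is required at $\infty$.
In a moderate extension, $t$ stays uniformly far from the $p$-th powers at the finite valuations.

\begin{lem}\label{L:distance}
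If $L/K(t)$ is moderate, there is $c\geq1$ such that $v(t-z^p)\leq c$ for all $z\in L$ and all finite valuations $v$.
If $\Sigma=\emptyset$, one can take $c=1$.
\end{lem}
\begin{proof}
Let $v$ lie over $\pi$.
Let $E$ be the completion at $v$ of $K(t)$ if $\pi\notin\Sigma$, and of $F$ if $\pi\in\Sigma$.
For $z\in L$ the extension $E(z)/E$ is tamely ramified, so there is $\theta\in E(z)$ with $v(\theta)\geq0$ and $\Tr(\theta)=1$, where $\Tr$ is the trace to $E$ \cite[Section 5, Theorem 2]{Fro67}.
Put $z_0=\Tr(\theta z)\in E$.
The trace commutes with $p$-th powers, so
$$t-z_0^p=\Tr\bigl(\theta^p(t-z^p)\bigr).$$
Conjugates over $E$ have equal value, whence $v(t-z_0^p)\geq v(t-z^p)$.
It therefore suffices to bound $v(t-z_0^p)$ for $z_0\in E$.

The derivation $d/dt$ extends continuously to the $\pi$-adic completion of $K(t)$ and preserves its valuation ring.
Suppose that $\pi\notin\Sigma$ and $v(t-z_0^p)>1$.
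Then $t-z_0^p=\pi^2a$ with $v(a)\geq0$, and differentiating gives $1=2\pi\pi'a+\pi^2a'$, which is absurd.
So the bound $1$ holds for all $\pi\notin\Sigma$.

For $\pi\in\Sigma$ only finitely many fields $E$ occur.
Each is finite and separable over the completion of $K(t)$, so $d/dt$ extends to $E$, and $t\notin E^p$.
The subfield $E^p$ is complete, hence closed in $E$.
Thus $v(t-z_0^p)$ is bounded for $z_0\in E$.
\end{proof}

The next fact is part of the Katz--Gabber theory \cite{Kat86}.
We include its short proof.

\begin{lem}\label{L:Omega}
Every field $L$ with $K(t)\subseteq L\subseteq\Omega$ is moderate over $K(t)$ and has exactly one valuation over $\infty$.
\end{lem}
\begin{proof}
For $n$ prime to $p$, the extension $K(t^{1/n})/K(t)$ is tamely ramified over $t$ and unramified over every other $\pi$.
Hence $L$ is moderate, with $F=K(t)$ and $\Sigma=\{t\}$.

Each $K(t^{1/n})$ is a rational function field with a single valuation over $\infty$.
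It therefore suffices to prove the second assertion for $U$, and to apply it with $t^{1/n}$ in place of $t$.

Suppose that a decomposition group at $\infty$ is a proper subgroup of the pro-$p$ group $\operatorname{Gal}(U/K(t))$.
Then it lies in an open normal subgroup of index $p$.
So $\infty$ splits completely in a cyclic extension of degree $p$ which is \'etale over $K[t]$.
By Artin--Schreier theory for the ring $K[t]$, this extension is generated by an element $w$ with $\wp(w)=f\in K[t]$.
Since $\infty$ splits, we may take $w$ in
$$K(\!(t^{-1})\!)=K[t]\oplus t^{-1}K[\![t^{-1}]\!].$$
The additive map $\wp$ preserves both summands, so $f\in\wp(K[t])$.
The extension is then trivial, a contradiction.
\end{proof}

\section{Existentially defining integrality}\label{S:int}
For a power $N\geq p$ of $p$, consider the diophantine set
$$D_N=\{x\in L\mid \exists w\in L: w^p-w=tx^N\}.$$

\begin{lem}\label{L:poles}
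Let $L/K(t)$ be moderate and let $c$ be as in Lemma \ref{L:distance}.
Then $v(x)\geq-2c/N$ for all $x\in D_N$ and all finite valuations $v$.
\end{lem}
\begin{proof}
Let $w^p-w=tx^N$, and suppose that $m=-v(x)>2c/N$.
Since $0\leq v(t)\leq1\leq c$, we have $v(tx^N)=v(t)-Nm<0$.
Hence $v(w)<0$ and $p\,v(w)=v(t)-Nm$.
The element $z=w/x^{N/p}$ satisfies $z^p-t=w/x^N$, so
$$v(t-z^p)=v(w)+Nm\geq\Bigl(1-\frac1p\Bigr)Nm\geq\frac{Nm}{2}>c.$$
This contradicts Lemma \ref{L:distance}.
\end{proof}

\begin{thm}\label{T:integers}
Let $F/K(t)$ be a finite subextension of $L$ such that all finite valuations are unramified in $L/F$.
Suppose that $\mc O\subseteq\wp(L)$.
Then $\mc O=D_N$ for all sufficiently large $N$.
If $F=K(t)$, this holds for $N=p^2$.
\end{thm}
\begin{proof}
For $x\in\mc O$ we have $tx^N\in\mc O\subseteq\wp(L)$, so $\mc O\subseteq D_N$.

The extension $L/K(t)$ is moderate, with $\Sigma$ the finite set of $\pi$ which ramify in $F$.
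Put $e=[F:K(t)]$.
Every negative value of a finite valuation on $L$ is at most $-1/e$.
If $N>2ce$, Lemma \ref{L:poles} therefore gives $D_N\subseteq\mc O$.
For $F=K(t)$ we have $c=e=1$ and $p^2>2$.
\end{proof}

\begin{cor}\label{C:S-integers}
Let $F/K$, $S$ and $L$ be as in Theorem \ref{TI:integers}.
There is a separating element $t\in F$ whose set of poles is $S$.
For any such $t$, the ring of $S$-integers of $L$ is $D_N$ for all sufficiently large $N$, and for $N=p^2$ if $F=K(t)$.
\end{cor}
\begin{proof}
By the Riemann--Roch theorem, some $u\in F$ has $S$ as its set of poles.
The ring of $S$-integers of $F$ has fraction field $F$, so it contains an element $s$ with $ds\neq0$ in the one-dimensional space $\Omega^1_{F/K}$.
For large $n$, the element $t=u^{pn}+s$ has $S$ as its set of poles, and it is separating because $dt=ds$.

For any such $t$, the ring of $S$-integers of $L$ is $\mc O$.
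Let $x\in\mc O$.
The polynomial $X^p-X-x$ has derivative $-1$, so it is separable modulo every finite valuation, and the same is true for the conjugates of $x$ over $F$.
Adjoining the roots of all these polynomials to $L$ gives a Galois extension of $F$ unramified outside $S$, which is pro-$p$ if $L/F$ is.
By maximality it equals $L$.
Thus $\mc O\subseteq\wp(L)$, and Theorem \ref{T:integers} applies.
\end{proof}

When the tame ramification is unbounded, as in $\Omega$, Lemma \ref{L:poles} does not exclude poles.
It does make them small enough for our purposes.

\begin{defi}
A \emph{small module} in $L$ is a set of the form
$$\mc M=\left\{x\in L\;\middle|\;
\begin{array}{ll}
v(x)\geq-\delta&\text{for all $v$ over any $\pi\in\Sigma$},\\
v(x)\geq0&\text{for all other finite $v$}
\end{array}\right\},$$
where $\Sigma$ is a finite set of monic irreducible polynomials, $\delta\geq0$, and $\delta\sum_{\pi\in\Sigma}\deg\pi<\frac12$.
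\end{defi}

A small module $\mc M$ is a $K[t]$-module.
It satisfies $\mc M\cap K(t)=K[t]$, and hence $\mc M\cap\ff_p(t)=\ff_p[t]$.

\begin{cor}\label{C:small}
Let $L/K(t)$ be moderate with $\ff_p[t]\subseteq\wp(L)$.
For sufficiently large $N$ there is a small module $\mc M$ with $\ff_p[t]\subseteq D_N\subseteq\mc M$.
\end{cor}
\begin{proof}
The first inclusion is clear.
For the second, take $\Sigma$ as in the definition of a moderate extension, and take $N$ so large that $\delta=2c/N$ satisfies $\delta<1$ and $\delta\sum_{\pi\in\Sigma}\deg\pi<\frac12$.
The valuations over $\pi\notin\Sigma$ take integer values, so Lemma \ref{L:poles} gives the claim.
\end{proof}

\section{A reduction theorem for undecidability}\label{S:red}
This section is devoted to the following statement.

\begin{thm}\label{T:reduction}
Suppose that $L$ has exactly one valuation over $\infty$.
Suppose further that there are a diophantine set $D$ and a small module $\mc M$ with $\ff_p[t]\subseteq D\subseteq\mc M$.
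Then $\ff_p[t]$ is diophantine in $L$.
\end{thm}

We keep these hypotheses for the whole section.
Let $v_\infty$ be the valuation over $\infty$, and put $\deg x=-v_\infty(x)$ for $x\in L$.

\begin{lem}\label{L:degree}
Every non-zero $x\in\mc M$ satisfies $\deg x>-\frac12$.
\end{lem}
\begin{proof}
Let $n=[K(t,x):K(t)]$ and let $f\in K(t)^\times$ be the norm of $x$.
Every valuation of $K(t,x)$ extends to $L$.
In particular $K(t,x)$ has only one valuation over $\infty$, so $\deg f=n\deg x$.
Likewise $v_\pi(f)\geq-n\delta$ for $\pi\in\Sigma$, and $v_\pi(f)\geq0$ otherwise.
Hence
$$n\deg x=\sum_\pi v_\pi(f)\deg\pi\geq-n\delta\sum_{\pi\in\Sigma}\deg\pi>-\frac n2.\qedhere$$
\end{proof}

For non-constant $b\in\ff_p[t]$, let $R_b=\ff_p[t][X]/(X^2-bX+1)$.
The class of $X$ is a unit, with inverse $b-X$.
For $n\in\zz$ define $x_n(b),y_n(b)\in\ff_p[t]$ by
$$X^n=x_n(b)-y_n(b)X\quad\text{in }R_b.$$

\begin{lem}\label{L:Pell}
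Let $b\in\ff_p[t]$ be non-constant.
\begin{enumerate}
\item The solutions of $x^2-bxy+y^2=1$ in $\mc M^2$ are the pairs $\pm(x_n(b),y_n(b))$ with $n\in\zz$.
\item Every non-zero $z\in\ff_p[t]$ divides some non-zero $y_n(b)$.
\end{enumerate}
\end{lem}
\begin{proof}
The form $x^2-bxy+y^2$ is the norm of $x-yX$ from $L[X]/(X^2-bX+1)$ to $L$, and $X$ has norm $1$.
So the listed pairs are solutions.
As $\mc M$ is a $K[t]$-module, multiplication of $x-yX$ by a power of $X$ permutes the solutions in $\mc M^2$.

Extend $v_\infty$, and with it $\deg$, to an algebraic closure of $L$, and put $d=\deg b\geq1$.
The polynomial $X^2-bX+1$ has roots $\varepsilon$ and $\varepsilon^{-1}$ with $\deg\varepsilon=d$.
Given a solution $(x,y)\in\mc M^2$, put $u=x-y\varepsilon$, so that $u^{-1}=x-y\varepsilon^{-1}$.
After multiplying by a power of $X$ we may assume that $|\deg u|\leq d/2$.
From
$$y(\varepsilon-\varepsilon^{-1})=u^{-1}-u$$
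we obtain $\deg y\leq d/2-d\leq-\frac12$.
By Lemma \ref{L:degree} we have $y=0$, and then $x=\pm1$.
This proves (1).

For (2), the ring $R_b/zR_b$ is finite, so $X^n\equiv1\bmod z$ for some $n\geq1$.
Then $z$ divides $y_n(b)$.
If $y_n(b)$ were zero we would have $\varepsilon^n=x_n(b)=\varepsilon^{-n}$, which is impossible since $\deg\varepsilon>0$.
\end{proof}

\begin{lem}\label{L:remainder}
Let $f,g,h\in K[t]$ with $g\neq0$ and $\deg g<\deg h$.
If $z\in L$ satisfies $g\in z\mc M$ and $z-f\in h\mc M$, then $z$ is the remainder of $f$ on division by $h$.
In particular, if $f,h\in\ff_p[t]$ then $z\in\ff_p[t]$.
\end{lem}
\begin{proof}
By Lemma \ref{L:degree} we have $\deg z<\deg g+\frac12\leq\deg h-\frac12$.
The remainder $f_0$ has degree at most $\deg h-1$.
So the element $(z-f_0)/h$ of $\mc M$ has degree less than $-\frac12$, and it vanishes by Lemma \ref{L:degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reduction}]
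Write $x\dvd y$ for the diophantine relation $y\in xD$.
On $\ff_p[t]$ it coincides with ordinary divisibility, because $D\cap\ff_p(t)=\ff_p[t]$.
We construct four diophantine subsets $P_0,\ldots,P_3$ of $\ff_p[t]\setminus\{0\}$.

\emph{Step 1: multiples.}
Let
$$P_0=\{g\in D\mid g\neq0,\ \exists x\in D: x^2-txg+g^2=1\}.$$
By Lemma \ref{L:Pell}, $P_0$ is contained in $\ff_p[t]\setminus\{0\}$, and it contains a multiple of every non-zero element of $\ff_p[t]$.

\emph{Step 2: powers.}
Let $P_1$ be the set of $z\in L$ for which there exist $a\in\{t,1+t\}$, $g\in P_0$ and $x,y\in D$ such that, with $b=t^2g$,
$$x^2-bxy+y^2=1,\qquad z\dvd g,\qquad (a^2-ab+1)\dvd\bigl(z-(x-ay)\bigr).$$
Under these conditions $x,y\in\ff_p[t]$ by Lemma \ref{L:Pell}, and $\deg(a^2-ab+1)=\deg g+3$.
Lemma \ref{L:remainder} shows that $z\in\ff_p[t]$, and $z\neq0$ since $g\neq0$.

The set $P_1$ contains $a^n$ for all $n\geq0$ and $a\in\{t,1+t\}$.
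Indeed, choose $g\in P_0$ divisible by $a^n$, and take $(x,y)=(x_n(b),y_n(b))$.
Sending $X$ to $a$ defines a homomorphism $R_b\to\ff_p[t]/(a^2-ab+1)$, so $x-ay\equiv a^n$ modulo $a^2-ab+1$.

For $z\in L$ and $h\in P_1$, write $z\prec h$ if there are $u,u'\in P_1$ with
$$u'\neq1,\qquad z\dvd u(u'-1),\qquad tuu'\dvd h.$$
This relation is diophantine, and it has two properties.
\begin{enumerate}
\item[(a)] If $z\prec h$, then $g\in z\mc M$ for some non-zero $g\in\ff_p[t]$ with $\deg g<\deg h$, namely $g=u(u'-1)$. In particular $z\neq0$ and $\deg(h-1)=\deg h$.
\item[(b)] If $z\in\ff_p[t]$ is non-zero, then $z\prec t^m$ for all large $m$. Indeed, $z$ divides $t^i(t^j-1)$ for some $i\geq0$ and $j\geq1$, because $\ff_p[t]/(z)$ is finite.
\end{enumerate}

\emph{Step 3: products of binomials.}
Let
$$P_2=\{z\in L\mid\exists f,h\in P_1: z\prec h,\ (h-1)\dvd (z-f)\}.$$
By (a) and Lemma \ref{L:remainder} we have $P_2\subseteq\ff_p[t]\setminus\{0\}$.

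Fix a prime $\ell\neq p$.
The closure of $\{p^s\mid s\in\nat\}$ in $\zz_\ell^\times$ is an infinite closed subgroup, so it contains $1+r\zz_\ell$ for some power $r$ of $\ell$.
We claim that $P_2$ contains every product
$$z=\prod_{i=1}^k(1+t^{e_i})\qquad\text{with $e_i>0$ and $e_i\equiv1\bmod r$.}$$
By (b) there is a power $m$ of $\ell$ with $z\prec t^m$.
By the choice of $r$ there are $s_i\in\nat$ with $p^{s_i}\equiv e_i\bmod m$.
For $n=\sum_i p^{s_i}$ we obtain
$$(1+t)^n=\prod_{i=1}^k\bigl(1+t^{p^{s_i}}\bigr)\equiv z\pmod{t^m-1}.$$
So $f=(1+t)^n$ and $h=t^m$ witness that $z\in P_2$.

\emph{Step 4: sums of monomials.}
Let
$$P_3=\{z\in D\mid\exists f\in P_2\ \exists h\in P_1: z\prec h,\ h^2\dvd (f-1-hz)\}.$$
If $z\in P_3$ with witnesses $f$ and $h$, then $f_1=(f-1)/h$ lies in $z+hD\subseteq\mc M$.
Hence $f_1\in\mc M\cap\ff_p(t)=\ff_p[t]$ and $z-f_1\in h\mc M$.
By (a) and Lemma \ref{L:remainder} we get $z\in\ff_p[t]\setminus\{0\}$.

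Conversely, let $z\in\ff_p[t^r]$ be non-zero, and write $z=\sum_{i=1}^k t^{rn_i}$, repetitions being allowed.
By (b) there is a positive integer $B\equiv1\bmod r$ with $z\prec t^B$.
By Step 3 the polynomial $f=\prod_i(1+t^{B+rn_i})$ lies in $P_2$, and
$$f\equiv1+t^Bz\pmod{t^{2B}}.$$
So $z\in P_3$, with $h=t^B$.

We have shown that $P=P_3\cup\{0\}$ is diophantine and satisfies $\ff_p[t^r]\subseteq P\subseteq\ff_p[t]$.
Therefore $\ff_p[t]=P+tP+\cdots+t^{r-1}P$ is diophantine.
\end{proof}

\section{Proof of the main theorem}\label{S:final}

\begin{thm}\label{T:main}
Let $K$ be a field of characteristic $p>0$ and let $L/K(t)$ be a moderate extension.
Suppose that $L$ has exactly one valuation over $\infty$, and that $\ff_p[t]\subseteq\wp(L)$.
Then $\ff_p[t]$ and all computably enumerable subsets of $\ff_p(t)^n$ are diophantine in $L$, and $\Th_\exists(L,\zz[t])$ is undecidable.
\end{thm}
\begin{proof}
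By Corollary \ref{C:small}, Theorem \ref{T:reduction} applies with $D=D_N$ for large $N$.
So $\ff_p[t]$ is diophantine, and Lemma \ref{L:transfer} gives the remaining assertions.
\end{proof}

\begin{cor}\label{C:interval}
The conclusions of Theorem \ref{T:main} hold for every field $L$ with $A\subseteq L\subseteq\Omega$.
\end{cor}
\begin{proof}
Since $A\subseteq L$, we have $\ff_p[t]\subseteq\wp(L)$.
The other hypotheses hold by Lemma \ref{L:Omega}.
\end{proof}

This proves Theorem \ref{TI:main}.
When the constant field is $\overline{\ff_p}$, one more division with remainder recovers the whole base field.

\begin{cor}\label{C:base}
Let $K=\overline{\ff_p}$.
Then $K[t]$ and $K(t)$ are diophantine in $U$.
\end{cor}
\begin{proof}
The ring $\mc O$ is a small module.
It is diophantine by Corollary \ref{C:S-integers}, and $\ff_p[t]$ is diophantine by Corollary \ref{C:interval}.
If $\gamma\in\mc O^\times$, then Lemma \ref{L:degree} applied to all powers of $\gamma$ gives $\deg\gamma=0$.
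So $\gamma$ has no poles, and $\gamma\in K$.
Thus $K^\times=\mc O^\times$ is diophantine.

We claim that a non-zero $z\in U$ lies in $K[t]$ if and only if there are $\gamma\in K^\times$ and $f,g\in\ff_p[t]$ with
$$g\neq0,\qquad g\in z\mc O,\qquad z-f\in(tg-\gamma)\mc O.$$
These conditions imply $z\in K[t]$ by Lemma \ref{L:remainder}.
Conversely, the coefficients of $z\in K[t]$ lie in a finite field, so $z=G(\gamma,t)$ for some $\gamma\in K^\times$ and $G\in\ff_p[X,T]$.
Take for $g$ a non-zero multiple of $z$ lying in $\ff_p[t]$, and put $f=G(tg,t)$.
This proves the claim.
Hence $K[t]$ is diophantine, and so is its field of fractions.
\end{proof}

\begin{thebibliography}{MSU24}
\bibitem[AK14]{AK14} S.~Anscombe and J.~Koenigsmann, \emph{An existential $\emptyset$-definition of $\ff_q[\![t]\!]$ in $\ff_q(\!(t)\!)$}, J. Symb. Log. 79 (2014), 1336--1343.
\bibitem[Daa25]{Daa25} N.~Daans, \emph{Decidability of polynomial equations over function fields in positive characteristic}, arXiv preprint, 2025.
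\bibitem[Dem07]{Dem07} J.~Demeyer, \emph{Recursively enumerable sets of polynomials over a finite field are Diophantine}, Invent. Math. 170 (2007), 655--670.
\bibitem[Den78]{Den78} J.~Denef, \emph{Diophantine sets over $\zz[T]$}, Proc. Amer. Math. Soc. 69 (1978), 148--150.
\bibitem[Den79]{Den79} J.~Denef, \emph{The Diophantine problem for polynomial rings of positive characteristic}, Logic Colloquium '78, North-Holland, 1979, 131--145.
\bibitem[Eis05]{Eis05} K.~Eisentr\"ager, \emph{Integrality at a prime for global fields and the perfect closure of global fields of characteristic $p>2$}, J. Number Theory 114 (2005), 170--181.
\bibitem[ES17]{ES17} K.~Eisentr\"ager and A.~Shlapentokh, \emph{Hilbert's Tenth Problem over function fields of positive characteristic not containing the algebraic closure of a finite field}, J. Eur. Math. Soc. 19 (2017), 2103--2138.
\bibitem[Ers67]{Ers67} Yu.~L.~Ershov, \emph{Fields with a solvable theory}, Soviet Math. Dokl. 8 (1967), 575--576.
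\bibitem[Feh26]{Feh26} A.~Fehm, \emph{Existential definability in $\ff_p(t)$}, arXiv:2612.11560.
\bibitem[Fr\"o67]{Fro67} A.~Fr\"ohlich, \emph{Local fields}, in: Algebraic Number Theory (J.~W.~S.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 1--41.
\bibitem[Kat86]{Kat86} N.~M.~Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier 36 (1986), no.~4, 69--106.
\bibitem[MSU24]{MSU24} C.~Mart\'inez-Ranero, D.~Salcedo and J.~Utreras, \emph{Undecidability of infinite algebraic extensions of $\ff_p(t)$}, arXiv:2409.01492.
\bibitem[Oes84]{Oes84} J.~Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. 78 (1984), 13--88.
\bibitem[PV26]{PV26} H.~Pasten and X.~Vidaux, \emph{Diophantine sets over global function fields}, arXiv:2611.31218.
\bibitem[Phe91]{Phe91} T.~Pheidas, \emph{Hilbert's tenth problem for fields of rational functions over finite fields}, Invent. Math. 103 (1991), 1--8.
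\bibitem[Rob52]{Rob52} J.~Robinson, \emph{Existential definability in arithmetic}, Trans. Amer. Math. Soc. 72 (1952), 437--449.
\bibitem[Rus70]{Rus70} P.~Russell, \emph{Forms of the affine line and its additive group}, Pacific J. Math. 32 (1970), 527--539.
\bibitem[Shl92]{Shl92} A.~Shlapentokh, \emph{Hilbert's tenth problem for rings of algebraic functions in one variable over fields of constants of positive characteristic}, Trans. Amer. Math. Soc. 333 (1992), 275--298.
\bibitem[SS24]{SS24} A.~Shlapentokh and C.~Springer, \emph{First-order definitions of rings of integral functions over algebraic extensions of function fields and undecidability}, arXiv:2411.14960.
\bibitem[Vid94]{Vid94} C.~R.~Videla, \emph{Hilbert's tenth problem for rational function fields in characteristic $2$}, Proc. Amer. Math. Soc. 120 (1994), 249--253.
\end{thebibliography}
\end{document}
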